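\documentclass[a4paper,onecolumn]{IEEEtran}
\usepackage{amsfonts,amssymb,amsmath}

\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{ex}[theo]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vw}{\mathbf{w}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vc}{\mathbf{c}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\rank}{\operatorname{rank}}

\title{Sharp Bounds on the Rank of Codes from Generalized Hadamard Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dougherty, Rif\`a and Villanueva proved that a generalized Hadamard matrix $H(q,\lambda)$ of order $n=q\lambda$ over $\F_q$, $q>2$, spans a self-orthogonal code, and so has rank at most $n/2$, unless $q=3$ and $3\nmid\lambda$. This result is sharpened in three ways. For $\gcd(q,\lambda)=1$, a lower bound polynomial in $n$ is proved. It shows that every $H(4,\lambda)$ with $\lambda$ odd spans a self-dual code, and that the rank is exactly $n-1$ in the excluded ternary case. Infinite families of self-dual codes are constructed over $\F_5$ and $\F_8$, so the bound $n/2$ is optimal over these fields too. For length $q^h$, the possible ranks are determined completely for each kernel dimension $k\geq 2$, and up to $q^{h-1}+1$ for $k=1$.
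\end{abstract}

\section{Introduction}

Throughout, $q=p^e>2$ with $p$ prime. We write $\one$ for the all-one vector, $J$ for an all-one matrix, and $[\vv,\vw]=\sum_s v_sw_s$. A linear code is \emph{self-orthogonal} if it is contained in its dual for this inner product, and \emph{self-dual} if it equals its dual. For a code $C\subseteq\F_q^n$ containing the zero vector, $\cR(C)$ is the linear span of $C$, and its dimension $\rank(C)$ is the \emph{rank}. The \emph{kernel} of $C$ is the largest subspace $K$ with $K+C=C$, and $\ker(C)$ is its dimension.

A vector over $\F_q$ is \emph{balanced} if all field elements occur in it equally often. A square matrix $H=H(q,\lambda)$ of order $n=q\lambda$ over $\F_q$ is a \emph{generalized Hadamard} (GH) \emph{matrix} if any two distinct rows have a balanced difference. Equivalently, $\psi(H)\psi(H)^*=nI$ for every nontrivial additive character $\psi$, applied entrywise. The transpose of a GH matrix is again one \cite{Jun}. The basic example is the Sylvester matrix $S^h=(x\cdot y)_{x,y\in\F_q^h}$.

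The \emph{normalization} of $H$ is $H^\circ=(h_{ij}-h_{i1}-h_{1j}+h_{11})$. Deleting its zero first row and column leaves the \emph{core}. The \emph{GH code} $C_H$ consists of the rows of $H^\circ$ and their translates by multiples of $\one$.

We regard a column of $H$ as a function on the set of rows. Let $\cU(H)$ be the space spanned by the constant functions and the differences of columns. Since $q>2$, every function in $\cU(H)$ has sum zero. A \emph{period} of $H$ is a vector whose addition permutes the rows of $H$ modulo $\langle\one\rangle$. The kernel of $C_H$ is the largest subspace consisting of periods.

\begin{lemm}\label{lem:rank}
We have $\rank(C_H)=\dim\cU(H)=1+\rho$, where $\rho$ is the rank of the bilinear form $(\vv,\vw)\mapsto\vv H\vw^T$ on vectors of sum zero. In particular, $\rank(C_H)=\rank(C_{H^T})$, and adding a matrix of rank one to $H$ changes $\rho$ by at most one.
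\end{lemm}
\begin{IEEEproof}
The core is the matrix of this form in the basis formed by the differences between the other unit vectors and the first one. The spaces $\cR(C_H)$ and $\cU(H)$ are the direct sums of $\langle\one\rangle$ with the row space and the column space of $H^\circ$, respectively.
\end{IEEEproof}

\begin{lemm}\label{lem:mark}
If $u\in\cU(H)$ is constant on more than half of the rows, then $u$ is invariant under the row permutation induced by any period.
\end{lemm}
\begin{IEEEproof}
Write $u(\vv)=[\vv,\vc]+\gamma$ with $[\one,\vc]=0$. If the period $\vx$ induces $\pi$, then $u(\pi\vv)=u(\vv)+[\vx,\vc]$. A set containing more than half of the rows meets its image under $\pi$, so $[\vx,\vc]=0$.
\end{IEEEproof}

\medskip
For binary Hadamard codes of length $2^t$, the possible ranks and kernel dimensions were studied by Phelps, Rif\`a and Villanueva \cite{PRV}. Dougherty, Rif\`a and Villanueva \cite{DRV} took up the case $q>2$. Their main theorem says that the span is self-orthogonal, whence $\rank(C_H)\leq n/2$, unless $q=3$ and $3\nmid\lambda$. In that exceptional case they obtained $\rank(C_H)\leq n-1$. The bound $n/2$ was seen to be attained in small examples, such as three matrices $H(4,4)$. Their construction with prescribed rank and kernel for length $q^h$ reaches ranks of order $\sqrt n$, and they asked for a construction of every possible pair of rank and kernel dimension. Other work concerns the matrices of minimum rank \cite{Ton}, or codes with additional structure: additive \cite{DRV2}, propelinear \cite{ABE} or $\Z_{p^s}$-linear \cite{Bhu}. We know of no later progress on the general bounds.

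Writing $r=\rank(C_H)$ and $k=\ker(C_H)$, we prove the following.
\begin{enumerate}
\item If $p\nmid\lambda$, then $n-2\leq(q-2)(r-1)^{\lfloor e(p-1)/2\rfloor}$. For such $\lambda$, self-orthogonality becomes self-duality when $q=4$, the bound $r\leq n-1$ becomes an equality when $q=3$, and $(n+4)/6\leq r\leq n/2$ when $q=8$.
\item The bound $r\leq n/2$ is attained for infinitely many $n$ when $q\in\{4,5,8\}$. So is the new lower bound when $q=8$.
\item For $n=q^h$ and $2\leq k\leq h$, the pair $(r,k)$ occurs if and only if $h+2\leq r\leq k-1+q^{h+1-k}$. For $k=1$ we decide every $r\leq q^{h-1}+1$. In particular, the maximum rank grows linearly with $n$ over every field.
\end{enumerate}
We do not lower the constant $1/2$ for any $q$. By the second result, this cannot be done for $q\in\{4,5,8\}$.

Section~\ref{sec:kron} prepares a form of the Kronecker sum, which Section~\ref{sec:pairs} applies to the length $q^h$. Section~\ref{sec:bound} contains the lower bound, and Section~\ref{sec:dual} the self-dual families. Section~\ref{sec:concl} lists what remains open.

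\section{Kronecker sum construction}\label{sec:kron}

We use the transpose of the Kronecker sum of \cite{Shr,DRV}, combined with the switching of \cite{PRV,DRV}. Let $a,b\geq1$ and $m=q^b$. For each $j\in\F_q^a$, take a GH matrix $B_j$ of order $m$, with rows indexed by $x$ and columns by $y$, and a function $g_j$ of $x$. We require $g_j=0$ when $j$ is zero or a unit vector. The other $q^a-a-1\geq q-2$ indices $j$ are called \emph{free}. Fix a column index $y_0$, and let $\delta$ be the indicator function of a fixed row index $x_0$. For $i,j\in\F_q^a$, define
\begin{equation}\label{eq:kron}
H(i,x;\,j,y)=i\cdot j+B_j(x,y)-B_j(x,y_0)+g_j(x),
\end{equation}
and let $\cV$ be the space of functions of $x$ spanned by all the $\cU(B_j)$ and all the $g_j$.

\begin{lemm}\label{lem:kron}
The matrix $H$ in (\ref{eq:kron}) is a GH matrix, and $\cU(H)=\langle i_1,\dots,i_a\rangle\oplus\cV$. If some $g_j$ equals $\delta$, then $\ker(C_H)=a+1$.
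\end{lemm}
\begin{IEEEproof}
Two rows with the same $x$ differ by the balanced vector $(i-i')\cdot j$. Two rows with different $x$ have a balanced difference for each fixed $j$. Hence $H$ is a GH matrix.

The column $(0,y_0)$ is zero, so $\cU(H)$ is spanned by the constants and the columns. The columns $(j,y_0)$ give the coordinate functions $i_1,\dots,i_a$ and the $g_j$. The remaining columns add the spaces $\cU(B_j)$.

The vectors $(i\cdot j)_{(j,y)}$ and $\one$ span a space of periods of dimension $a+1$. If $\delta\in\cU(H)$, then Lemma~\ref{lem:mark} applies to it, because $m\geq3$. Every period therefore sends the row $(0,x_0)$ to some row $(i,x_0)$, and so lies in that space.
\end{IEEEproof}

A \emph{chain} is a sequence of GH matrices in which consecutive terms differ by a matrix of rank at most one. By Lemma~\ref{lem:rank}, the ranks of the codes along a chain take every value between those at its ends. Let $\cG_h$ be the set of matrices joined to $S^h$ by a chain. Exchanging two rows or two columns is one step of a chain, so $\cG_h$ is closed under row and column permutations.

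In (\ref{eq:kron}), changing one $g_j$, or changing one $B_j$ by a matrix of rank one, changes $H$ by a matrix of rank at most one. The choice $B_j=S^b$, $y_0=0$, $g_j=0$ gives $S^{a+b}$. Consequently $H\in\cG_{a+b}$ whenever all $B_j\in\cG_b$.

\begin{prop}\label{prop:full}
Let $b\geq1$ and $m=q^b$.
\begin{enumerate}
\item[(i)] There are $q$ matrices in $\cG_b$ whose spaces $\cU$ have a sum of dimension at least $m-q+2$.
\item[(ii)] For each $a\geq1$, the data in (\ref{eq:kron}) can be chosen so that all $B_j\in\cG_b$, some $g_j=\delta$, and $\dim\cV=m$.
\end{enumerate}
\end{prop}
\begin{IEEEproof}
First, (i) implies (ii) for the same $b$. Include the $q$ matrices among the $B_j$. All functions in their spaces $\cU$ have sum zero, so $\delta$ raises the dimension to at least $m-q+3$. At least $q-3$ free indices remain, and their $g_j$ can be chosen to complete the space.

We prove (i) by induction. For $b=1$, $\dim\cU(S^1)=2$ is enough. Let $b\geq2$. By (ii) for $b-1$ and $a=1$, there is $B\in\cG_b$, with rows $(i,x)$, such that $\cU(B)$ contains the function $i$ and every function of $x$. Number the rows of $B$ by $\Z_m$ so that the $q$ rows with a given $x$ occupy an interval $\{qs,\dots,qs+q-1\}$.

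Let $\vc$ equal $1$ in the positions congruent to $0$ modulo $q$, $-1$ in those congruent to $1$, and $0$ elsewhere. Exchanging the rows in positions $1$ and $2$ changes $[\vc,i]$ and preserves the intervals. We may therefore assume $[\vc,i]\neq0$.

Take the $q$ matrices obtained by shifting the rows of $B$ cyclically by $0,1,\dots,q-1$ positions. The sum of their spaces $\cU$ contains $i$ and the span $E$ of the indicators of all cyclic intervals of length $q$. The dual $E^\perp$ consists of the $q$-periodic vectors with sum zero over a period, so $\dim E=m-q+1$. As $\vc\in E^\perp$, we have $i\notin E$, and (i) follows.
\end{IEEEproof}

We call the matrices produced by this proof with $a=1$ \emph{full}. The code of a full matrix of order $q^h$ has rank $q^{h-1}+1$.

\section{Rank and kernel of GH codes of length $q^h$}\label{sec:pairs}

A GH code of length $q^h$ has $q^{h+1}$ words. It is linear when $k=h+1$, and otherwise $r\geq h+2$. It is a union of $q^{h+1-k}$ cosets of its kernel, which gives $r\leq k-1+q^{h+1-k}$. These bounds are from \cite{DRV}, where all ranks between them are realized for $\lceil(h+2)/2\rceil\leq k\leq h$. We first remove the restriction on $k$.

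\begin{theo}\label{thm:pairs}
Let $q>2$ and $2\leq k\leq h$. A GH code of length $q^h$ with kernel dimension $k$ and rank $r$ exists if and only if
\[
h+2\leq r\leq k-1+q^{h+1-k}.
\]
\end{theo}
\begin{IEEEproof}
Use (\ref{eq:kron}) with $a=k-1$ and $b=h-a$, and keep one free $g_j$ equal to $\delta$ throughout. By Lemma~\ref{lem:kron}, the kernel dimension is $k$ and the rank is $a+\dim\cV$. If all $B_j=S^b$ and the other $g_j$ vanish, the rank is $a+(b+1)+1=h+2$. The data of Proposition~\ref{prop:full}(ii) give rank $a+q^b$. Passing from the first choice to the second, one $B_j$ or $g_j$ at a time, yields a chain. Hence all intermediate ranks occur.
\end{IEEEproof}

We turn to $k=1$, where the ternary case behaves differently.

\begin{prop}\label{prop:k1}
For $q>3$, $h\geq2$ and $h+2\leq r\leq q^{h-1}+1$, there is a GH code of length $q^h$ with rank $r$ and kernel dimension $1$.
\end{prop}
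\begin{IEEEproof}
Use (\ref{eq:kron}) with $a=1$ and $m=q^{h-1}$. Let $\sigma$ be the transposition of two free indices $j_1,j_2$, and put $g_{j_1}=0$. In the rows with $x=x_0$, replace the term $ij$ by $i\sigma(j)$. The argument of Lemma~\ref{lem:kron} shows that we still have a GH matrix.

The column $(j_1,y_0)$ is now $j_1i+(j_2-j_1)i\delta$, and $\cU(H)=\langle i,i\delta\rangle\oplus\cV$. The function $i\delta$ vanishes on more than half of the rows and equals $1$ on exactly one. By Lemma~\ref{lem:mark}, every period fixes that row, and hence is constant.

With all $B_j=S^{h-1}$ and all $g_j=0$, the rank is $h+2$. With the matrices of Proposition~\ref{prop:full}(i) and the $q-3$ unused functions $g_j$, we can reach $\dim\cV\geq m-1$, that is, rank at least $m+1$. A chain joins these two choices as before.
\end{IEEEproof}

The next proof uses the usual Fourier description of GH matrices of given rank; see \cite{FS}.

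\begin{lemm}\label{lem:tern}
A ternary GH code of length $3^h$ and rank $h+2$ has kernel dimension at least $2$.
\end{lemm}
\begin{IEEEproof}
Write $H^\circ=(x\cdot y)_{x\in X,\,y\in Y}$, where $X$ and $Y$ are spanning subsets of $\F_3^{h+1}$ of size $3^h$, both containing $0$. Let $T$ be the set of $\xi\neq0$ with $\sum_{x\in X}\psi(x\cdot\xi)\neq0$. Then $T=-T$. Differences of distinct columns are balanced, so no two elements of $Y$ differ by an element of $T$.

Suppose that $T$ contains a basis. In the corresponding coordinates, no two points of $Y$ differ in exactly one place. Thus $Y$ is the graph of a function $f:\F_3^h\to\F_3$ that is bijective in each variable. Permutations of $\F_3$ are affine, so $f$ has degree one in each variable. The coefficient of any variable is then a nowhere vanishing polynomial of degree at most one in each other variable, and so is constant. Hence $f$ is affine and $Y$ lies in a hyperplane through $0$, a contradiction.

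Some $z\neq0$ is therefore orthogonal to $T$. Fourier inversion gives $X+z=X$, so $(z\cdot y)_{y\in Y}$ is a nonconstant vector of the kernel.
\end{IEEEproof}

\begin{prop}\label{prop:tern}
For $h\geq3$ and $h+3\leq r\leq3^{h-1}+1$, there is a ternary GH code of length $3^h$ with rank $r$ and kernel dimension $1$.
\end{prop}
\begin{IEEEproof}
Call $H$ \emph{rigid} if all periods of $H^T$ are constant. Transposition preserves the rank, so it suffices to find a rigid matrix for each $r$. Let $H[B_0,B_1,B_2]$ denote (\ref{eq:kron}) with $a=1$ and $g_2=\delta$. Its code has rank $2+\dim\sum_j\cU(B_j)$.

\emph{Claim: for $H=H[B_0,B_1,B_2]$, every period $w$ of $H^T$ is a function of $x$ alone and is a period of each $B_j^T$.} The sum of the $m$ rows $(0,x)$ lies in $\cU(H^T)$, because $3\mid m$, and it is the indicator of $j=2$. By Lemma~\ref{lem:mark}, $w$ permutes the columns with $j=2$. Up to a constant it is a difference of two of them, so it depends only on $x$. Adding $w$ to a column leaves unchanged the difference $j$ between its entries in rows $(1,x)$ and $(0,x)$. Thus $w$ permutes the columns with each given $j$, which proves the claim.

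In particular, if $B$ is full and numbered as in Proposition~\ref{prop:full}, the periods of $B^T$ are constant on each triple $\{3s,3s+1,3s+2\}$. A common period of the transposes of its three shifts is then constant. So full matrices of order at least $27$ are rigid.

\emph{The rank $h+3$.} Let $e_1,e_2,e_3$ be unit vectors of $\F_3^h$, and let $f_1,f_2$ be the indicators of the lines $\langle e_1\rangle$ and $e_3+\langle e_2\rangle$. Put
\[
H(x,y)=x\cdot y+f_1(x)y_1^2+f_2(x)y_2^2 .
\]
Two rows off both lines, or on the same line, differ by a nonzero linear form. If just one of two rows lies on a line, say the $s$th, their difference is balanced for each fixed $y_s$. For rows on different lines, the difference is balanced for each fixed $(y_1,y_2)$. So $H$ is a GH matrix.

The space $\cU(H)$ has basis $1,x_1,\dots,x_h,f_1,f_2$. By Lemma~\ref{lem:mark}, a period of $H$ preserves both lines. Modulo constants it is a multiple of both $y_1$ and $y_2$, hence zero. Thus $H^T$ is rigid, with rank $h+3$.

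\emph{The other ranks for $h=3$.} Let $B$ be full of order $9$, so that $\dim\cU(B)=4$. A nonconstant period of $B^T$ is balanced, so its level sets are exactly the three triples. Hence, if $B_0,B_1,B_2$ are row permutations of $B$ whose partitions into triples are not all equal, then $H[B_0,B_1,B_2]$ is rigid.

Start with $B_0=B_1=B$, and obtain $B_2$ from $B$ by exchanging two rows in different triples. This gives rank at most $7$. By row exchanges, move first $B_1$ and then $B_2$ to the two nontrivial shifts of $B$. The partitions are never all equal, and the chain ends with a full matrix, of rank $10$.

\emph{The other ranks for $h\geq4$.} If $B$ is rigid of order $3^{h-1}$, then so is $H[B,B_1,B_2]$ for any $B_1,B_2$. Taking $B_1=B_2=B$ raises the rank by $2$, which by induction gives $h+4\leq r\leq3^{h-2}+3$. Taking $B$ full and moving $B_1,B_2$ to its shifts gives $3^{h-2}+3\leq r\leq3^{h-1}+1$.
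\end{IEEEproof}

Together, Propositions~\ref{prop:k1} and~\ref{prop:tern} and Lemma~\ref{lem:tern} give the following.

\begin{theo}\label{thm:k1}
Let $h\geq2$ and $r\leq q^{h-1}+1$. A GH code of length $q^h$ with kernel dimension $1$ and rank $r$ exists if and only if either $q>3$ and $r\geq h+2$, or $q=3$ and $r\geq h+3$.
\end{theo}

\section{Rank of GH codes with $\gcd(q,\lambda)=1$}\label{sec:bound}

A binary Hadamard code of length $4s$ with $s$ odd has rank $4s-1$ \cite{AK}; further binary lower bounds follow from the Smith normal form \cite{Kad}. For $q>2$, counting words gives only $r\geq1+\log_qn$. We obtain a much larger bound when $p\nmid\lambda$, using the standard device of estimating the ranks of entrywise powers.

We first recall the theorem of \cite{DRV}, with a short proof that works in every characteristic.

\begin{prop}[\cite{DRV}]\label{prop:so}
If $q>3$, or if $q=3$ and $3\mid\lambda$, then $\cR(C_H)$ is self-orthogonal. Hence $\rank(C_H)\leq n/2$.
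\end{prop}
\begin{IEEEproof}
For a balanced vector $\vx$ of length $n$ we have $\prod_s(X-x_s)=(X^q-X)^\lambda$. Under the hypothesis, the elementary symmetric functions $\sigma_1$ and $\sigma_2$ therefore vanish at $\vx$. If $\vv,\vw$ are rows of $H^\circ$, each of $\vv$, $\vw$ and $\vv-\vw$ is balanced or zero, so
\[
[\vv,\vw]=\sigma_2(\vv-\vw)-\sigma_2(\vv)-\sigma_2(\vw)+\sigma_1(\vv)\sigma_1(\vw)=0 .
\]
Also $[\one,\vv]=\sigma_1(\vv)=0$ and $[\one,\one]=n=0$.
\end{IEEEproof}

\begin{theo}\label{thm:lower}
Let $H(q,\lambda)$ be a GH matrix of order $n$, where $q=p^e>2$ and $p\nmid\lambda$. Put $d=\lfloor e(p-1)/2\rfloor$. Then
\[
\rank(C_H)\geq1+\left(\frac{n-2}{q-2}\right)^{1/d}.
\]
\end{theo}
\begin{IEEEproof}
Let $D$ be the core, of rank $\rho=\rank(C_H)-1$, and let $D_j$ be its entrywise $j$th power. For a balanced vector $\vx$ of length $n$ we have $\sum_sx_s^{q-1}=-\lambda$. Apply this to nonzero rows $\vv,\vw$ of $H^\circ$ and to their difference, and use the identity $(X-Y)^{q-1}=\sum_{j=0}^{q-1}X^jY^{q-1-j}$. The sum $\sum_{j=1}^{q-2}\sum_sv_s^jw_s^{q-1-j}$ is then $\lambda$ if $\vv\neq\vw$, and $2\lambda$ if $\vv=\vw$. That is,
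\begin{equation}\label{eq:gram}
\sum_{j=1}^{q-2}D_j\,D_{q-1-j}^T=\lambda(I+J).
\end{equation}
The right side has order $n-1$ and, as $p\nmid\lambda$, rank at least $n-2$.

Let $s(j)$ be the sum of the base $p$ digits of $j$. Then $D_j$ is an entrywise product of $s(j)$ Frobenius conjugates of $D$, each of rank $\rho$. Rank is submultiplicative under entrywise products, so $\rank D_j\leq\rho^{s(j)}$. Since $s(j)+s(q-1-j)=e(p-1)$, every term on the left of (\ref{eq:gram}) has a factor of rank at most $\rho^d$. Hence $n-2\leq(q-2)\rho^d$.
\end{IEEEproof}

\begin{coro}\label{cor:exact}
Let $H(q,\lambda)$ be a GH matrix of order $n$ with $\gcd(q,\lambda)=1$.
\begin{enumerate}
\item[(i)] If $q=3$, then $\cR(C_H)=\langle\one\rangle^\perp$ and $\rank(C_H)=n-1$. In particular, the hypothesis of Proposition~\ref{prop:so} is also necessary.
\item[(ii)] If $q=4$, then $\cR(C_H)$ is self-dual and $\rank(C_H)=n/2$.
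\item[(iii)] If $q=8$, then $(n+4)/6\leq\rank(C_H)\leq n/2$.
\end{enumerate}
\end{coro}
\begin{IEEEproof}
In all three cases $d=1$. Combine Theorem~\ref{thm:lower} with $\cR(C_H)\subseteq\langle\one\rangle^\perp$ for (i), and with Proposition~\ref{prop:so} for (ii) and (iii).
\end{IEEEproof}

\section{Self-dual GH codes}\label{sec:dual}

Let $A$ be a normalized GH matrix of order $\ell+1$ over $\F_q$, where $\ell$ is a prime power. Note that $p\nmid\ell$. Such a matrix is known to yield larger ones: the order $\ell(\ell+1)$ goes back to Scarpis \cite{Sca} and Seberry \cite{Seb}, and higher powers of $\ell$ to de Launey (see \cite{dL} for the square). We claim no new orders. We give a construction in which the rank can be computed exactly. Its last step is the Latin square substitution used for regular sets of matrices \cite{SW}.

Fix $L\geq1$, and put $N=\ell^{2L}$, $n=(\ell+1)N$ and $V=(\F_\ell^2)^L$. For each $b\in\Z_{\ell+1}$ choose independent linear forms $\mu_b,\mu_b^*$ on $\F_\ell^2$, with the $\mu_b$ pairwise independent. For $1\leq t\leq L$ and a word $\alpha$ over $\F_\ell$ of length at least $t-1$, define a linear form on $V$ by
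\[
\theta_t^{b,\alpha}(v)=\mu_b(v_t)+\sum_{i=1}^{t-1}\alpha_i\,\mu_b^*(v_{t-i}),\qquad v=(v_1,\dots,v_L).
\]
A \emph{node of depth $t$ over $b$} is a triple $\nu=(b,\alpha,\beta)$ with $\alpha,\beta\in\F_\ell^{t-1}$. For such a node put
\[
\bar\nu=(b,\beta,\alpha),\qquad\theta_\nu=\theta_t^{b,\alpha},\qquad
V_\nu=\{v\in V:\theta_s^{b,\alpha}(v)=\beta_s\text{ for all }s<t\}.
\]
The forms $\theta_1^{b,\alpha},\dots,\theta_t^{b,\alpha}$ are independent, so $\theta_\nu$ takes each value $\ell^{2L-t}$ times on $V_\nu$. The number of nodes is
\[
(\ell+1)\sum_{t=1}^L\ell^{2(t-1)}=\frac{N-1}{\ell-1}.
\]

Let $K$ be $\F_q$ or $\mathbb{C}$. Define $W_\nu\subseteq K^V$ as the space of functions that vanish off $V_\nu$ and equal $\varphi\circ\theta_\nu$ on $V_\nu$, for some $\varphi:\F_\ell\to K$ of sum zero.

\begin{lemm}\label{lem:dec}
$K^V=\langle\one\rangle\oplus\bigoplus_\nu W_\nu$. The summands are nondegenerate and pairwise orthogonal for $[\cdot,\cdot]$.
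\end{lemm}
\begin{IEEEproof}
Since $\ell$ is invertible in $K$, the line $\langle\one\rangle$ is nondegenerate, and each $W_\nu$ is nondegenerate of dimension $\ell-1$ and orthogonal to $\one$. The dimensions add up to $N$. It remains to show that $W_\nu\perp W_{\nu'}$ for distinct nodes $\nu=(b,\alpha,\beta)$ and $\nu'=(b',\alpha',\beta')$, of depths $t\geq t'$.

If the nodes differ only in the last component, then $V_\nu$ and $V_{\nu'}$ are disjoint. In every other case we find $z\in V$ with
\[
\theta_\nu(z)\neq0,\qquad\theta_s^{b,\alpha}(z)=0\quad(s<t),\qquad\theta_s^{b',\alpha'}(z)=0\quad(s\leq t').
\]
This suffices: on each line $v+\F_\ell z$, functions in $W_{\nu'}$ are constant and functions in $W_\nu$ have sum zero.

If $t'<t$ or $b'\neq b$, let $z_s=0$ for $s\neq t$. Choose $z_t$ with $\mu_b(z_t)\neq0$, and with $\mu_{b'}(z_t)=0$ in case $b'\neq b$.

Otherwise $t'=t$, $b'=b$, and there is a least $i$ with $\alpha_i\neq\alpha_i'$. Prescribe $\mu_b^*(z_s)=1$ for $s=t-i$ and $\mu_b^*(z_s)=0$ for all other $s$. Then choose the values $\mu_b(z_s)$ so that $\theta_s^{b,\alpha'}(z)=0$ for $s\leq t$. The difference $\theta_s^{b,\alpha}(z)-\theta_s^{b,\alpha'}(z)$ is $0$ for $s<t$ and $\alpha_i-\alpha_i'\neq0$ for $s=t$, as required.
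\end{IEEEproof}

Let $Z$ be a matrix over $K$, indexed by $\F_\ell$, whose row and column sums are zero. Define $Z_\nu(u,v)=Z(\theta_{\bar\nu}(u),\theta_\nu(v))$ for $(u,v)\in V_{\bar\nu}\times V_\nu$, and $Z_\nu(u,v)=0$ elsewhere on $V\times V$. Then $Z_\nu$ has the same rank as $Z$, its rows lie in $W_\nu$, and its columns lie in $W_{\bar\nu}$.

Index the core $D$ of $A$ by $\F_\ell$; its row and column sums are zero. Given $b$ and $u,v\in V$, define two words recursively by $\alpha_t=\theta_t^{b,\beta}(u)$ and $\beta_t=\theta_t^{b,\alpha}(v)$. Their first $t-1$ letters form the unique node $\nu$ of depth $t$ over $b$ with $(u,v)\in V_{\bar\nu}\times V_\nu$. Put
\[
M_b(u,v)=\sum_{t=1}^LD(\alpha_t,\beta_t),\qquad\text{so that}\qquad M_b=\sum_{\nu\text{ over }b}D_\nu .
\]
Finally, index $A$ by $\Z_{\ell+1}$ and define the matrix $G$ of order $n$ by
\[
G(i,u;\,j,v)=A(i,j)+M_{i+j}(u,v).
\]

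\begin{theo}\label{thm:amp}
For every $L\geq1$, $G$ is a GH matrix of order $n=(\ell+1)\ell^{2L}$, and
\[
\frac{\rank(C_G)-1}{n-2}=\frac{\rank(C_A)-1}{\ell-1}.
\]
\end{theo}
\begin{IEEEproof}
Let $\psi$ be a nontrivial additive character of $\F_q$. The matrix $\psi(D)$ has row and column sums $-1$, and $\psi(D)\psi(D)^*=(\ell+1)I-J$. Put $\varepsilon=-1/\ell$ and $Z=\psi(D)-\varepsilon J$. Then $Z$ has zero row and column sums, and $ZZ^*=(\ell+1)(I-J/\ell)$. Apply the identity
\[
z_1\cdots z_L=\varepsilon^L+\sum_{t=1}^Lz_1\cdots z_{t-1}(z_t-\varepsilon)\,\varepsilon^{L-t}
\]
to $z_t=\psi(D(\alpha_t,\beta_t))$. It gives
\[
\psi(M_b)=\varepsilon^LJ+\sum_{\nu\text{ over }b}\eta_\nu\,\varepsilon^{L-t}Z_\nu ,
\]
where $t$ is the depth of $\nu$ and $\eta_\nu$ is a constant of modulus one.

The complex spaces $W_\nu$ are closed under conjugation. Lemma~\ref{lem:dec} therefore gives $Z_\nu J=0$, and $Z_\nu Z_{\nu'}^*=0$ for $\nu\neq\nu'$. Let $\Pi_\nu$ be the orthogonal projection onto $W_\nu$. Each value of $\theta_\nu$ on $V_\nu$, and of $\theta_{\bar\nu}$ on $V_{\bar\nu}$, is taken $\ell^{2L-t}$ times, so $Z_\nu Z_\nu^*=(\ell+1)\ell^{4L-2t}\,\Pi_{\bar\nu}$. Also $\varepsilon^{2L}J^2=J$. Hence
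\[
\psi(M_b)\psi(M_{b'})^*=J\quad(b\neq b'),\qquad
\sum_b\psi(M_b)\psi(M_b)^*=(\ell+1)J+n\sum_\nu\Pi_{\bar\nu}=nI .
\]
The diagonal blocks of $\psi(G)\psi(G)^*$ are thus $nI$. For $i\neq i'$, the block $(i,i')$ is $\sum_j\psi(A(i,j)-A(i',j))J=0$. So $G$ is a GH matrix.

For the rank, work over $\F_q$ and put $\rho=\rank D=\rank(C_A)-1$. We have
\[
G=A\otimes J+\sum_b\ \sum_{\nu\text{ over }b}P_b\otimes D_\nu ,
\]
where $P_b$ is the permutation matrix supported on $i+j=b$. By Lemma~\ref{lem:dec}, the vectors of sum zero in $\F_q^{\ell+1}\otimes\F_q^V$ form the direct sum of $X_0=\langle\one\rangle^\perp\otimes\one$ and the spaces $X_\nu=\F_q^{\ell+1}\otimes W_\nu$. The bilinear form of $G$ pairs $X_0$ only with itself, with rank $\rho$ by Lemma~\ref{lem:rank}. It pairs $X_{\bar\nu}$ only with $X_\nu$, with rank $(\ell+1)\rho$, because the spaces $W_\nu$ are nondegenerate. Therefore
\[
\rank(C_G)-1=\rho+\frac{N-1}{\ell-1}(\ell+1)\rho=\frac{n-2}{\ell-1}\,\rho .
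\]
\end{IEEEproof}

In particular, if $A$ spans a self-dual code, then so does $G$. We now supply starting matrices.

\begin{ex}\label{ex:five}
Matrices $H(p,2)$ go back to Butson \cite{But}, and their ranks are treated in \cite{FS}. We verify one over $\F_5$ directly. For $i,j\in\{0,1\}$ and $x,y\in\F_5$, put
\[
A(i,x;\,j,y)=c_{ij}(x+y)^2,\qquad(c_{ij})=\begin{pmatrix}1&3\\3&2\end{pmatrix}.
\]
Two rows with the same $i$ differ by a nonconstant affine function of $y$ for each $j$. With $z=x'+y$ and $w=x-x'$, the difference of the rows $(0,x)$ and $(1,x')$ is $3(z+2w)^2+4w^2$ for $j=0$, and $(z+3w)^2+4w^2$ for $j=1$. Since $3$ is not a square modulo $5$, it is balanced. So $A$ is a GH matrix.

As $(c_{ij})$ is invertible, the differences of columns with equal $j$ span the four-dimensional space of functions that are affine in $x$ for each $i$. The difference $(c_{i0}-c_{i1})x^2$ lies outside that space. Hence $\rank(C_A)=5$.
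\end{ex}

\begin{ex}\label{ex:eight}
Let $\phi(z)=a_0z+a_1z^2+a_2z^4$ be an additive bijection of $\F_8$. Then $A=(\phi(xy))_{x,y\in\F_8}$ is a normalized GH matrix, and $\rank(C_A)-1$ is the number of nonzero $a_i$. There are $168$ additive bijections, of which $21$ are monomials. None is a binomial, because a binomial has a nonzero root, $\F_8^*$ being of prime order. Thus the ranks $2$ and $4$ both occur.
\end{ex}

\begin{coro}\label{cor:sharp}
Let $L\geq1$.
\begin{enumerate}
\item[(i)] There are GH codes with self-dual span, and so of rank $n/2$, of length $4\cdot9^L$ over $\F_4$, of length $10\cdot81^L$ over $\F_5$, and of length $8\cdot49^L$ over $\F_8$.
\item[(ii)] Over $\F_8$ there is a GH code of length $n=8\cdot49^L$ and rank $(n+4)/6$. Both bounds in Corollary~\ref{cor:exact}(iii) are therefore attained infinitely often.
\item[(iii)] Over $\F_3$ there is a GH code of length $n=9\cdot64^L$ and rank $(3n+1)/7$.
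\end{enumerate}
\end{coro}
\begin{IEEEproof}
Apply Theorem~\ref{thm:amp} to $S^1$ over $\F_4$, to the normalizations of the matrices in Examples~\ref{ex:five} and~\ref{ex:eight}, and to the normalization of a full ternary matrix of order $9$. Self-duality follows from Proposition~\ref{prop:so}.
\end{IEEEproof}

\section{Conclusions}\label{sec:concl}

The self-orthogonality bound $n/2$ is optimal over $\F_4$, $\F_5$ and $\F_8$, and over $\F_4$ it is an equality for every odd $\lambda$. For length $q^h$, the existence problem for pairs $(r,k)$ posed in \cite{DRV} is now settled except for $k=1$ and $q^{h-1}+1<r\leq q^h/2$.

Over the other fields, the best constant $c$ in a bound $r\leq cn$ for self-orthogonal GH codes remains unknown. Our results place it between $1/q$ and $1/2$, and between $3/7$ and $1/2$ for $q=3$. For prime $q$, one may ask whether $r\leq3\lambda-1$ always holds. Equality holds when $q=3$ and $3\nmid\lambda$, and in Example~\ref{ex:five}. A proof is likely to be hard, since for $\lambda=1$ it would show that $S^1$ is the only GH matrix of its order up to equivalence.

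\end{document}
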